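\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\def\proof{\noindent{\bf Proof.}\hspace{1mm} }
\def\qed{$\Box$\medbreak}
\newcommand{\oo}{\omega}
\newcommand{\se}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mn}{{\mathfrak N}}
\newcommand{\cat}{{}^\frown}
\newcommand{\rs}{{\restriction}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\qmm}{Q^{\mbox{\tiny MM}}}

\title{The Character of the Magidor-Malitz Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shelah and V\"a\"an\"anen proved that recursive compactness implies
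countable compactness for logic frames built from cardinality
quantifiers, and asked whether the same holds for the Magidor-Malitz
logic. We answer the question for both meanings of compactness. For
consistent theories the answer is yes: if one particular consistent
sentence has a model in the $\kappa$-interpretation, then so does
every consistent theory of cardinality less than $\kappa$. For finitely
satisfiable theories the answer is no: given an inaccessible cardinal,
there is a forcing extension in which the logic is recursively
axiomatizable and compact for all arithmetical theories, but not
countably compact.
\end{abstract}

\section{Introduction}

We follow \cite{SV} in the terminology of logic frames, and refer to
\cite{BF} for generalized quantifiers. In the
{\em $\kappa$-interpretation} the Magidor-Malitz quantifier is defined by
\[Q^nx_1\ldots x_n\,\phi\iff
\exists X(|X|\ge\kappa\wedge\forall x_1,\ldots,x_n\in X\,\phi).\]
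Already for $n=2$ and $\kappa=\aleph_1$, neither the completeness nor the
countable compactness of this logic is decided by ZFC. One may still
hope to prove implications between these properties. The closest
earlier results are the following.

\begin{itemize}
\item Under $\diamondsuit$ the axioms of Magidor and Malitz are complete
for the $\aleph_1$-interpretation, and the logic is countably compact
\cite{MM}. For larger successor cardinals see \cite{HLS}.
\item It is consistent that the logic is not countably compact \cite{AS}.
\item For the frames $L(Q_{\alpha_n})_{n<\oo}$ of cardinality quantifiers,
recursive compactness implies countable compactness. The journal version
of \cite{SV} strengthens this: completeness implies countable compactness.
\end{itemize}

Shelah and V\"a\"an\"anen end with the question whether the
Magidor-Malitz logic $L(\qmm_1)$ has {\em recursive character}, that is,
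whether its recursive compactness always implies its countable
compactness. We know of no later work on it. The question has two
readings. The journal version of \cite{SV} defines compactness by asking
for models of {\em consistent} theories, while the preprint defines
recursive compactness by asking for models of {\em finitely satisfiable}
theories. We settle both.

For consistent theories we extend the theorem of \cite{SV} from the
cardinality quantifier to the Magidor-Malitz quantifier of any arity, in
any uncountable cardinal $\kappa$. The hypothesis is only that one
sentence has a model, and the conclusion covers all theories of
cardinality $<\kappa$, which is the best possible range
(Theorem~\ref{main1}). For finitely satisfiable theories the implication
fails, even if all arithmetical theories are allowed in the hypothesis
(Theorem~\ref{main2}). The first theorem is proved in ZFC. The second
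uses an inaccessible cardinal.

The first proof follows the method of fundamental functions
\cite{Sh,SV}. The role of the fundamental function is played by a first
order variant of Velleman's morasses \cite{Ve} and Todorcevic's capturing
construction schemes \cite{To2,Cr}. The second proof also borrows several
ideas. We build models from models of set theory as in \cite{Ke,Hu} and
\cite{SV}, and we code by products of Suslin trees as in \cite{AS}.
Refining rectangles after forcing with a Suslin tree comes from
\cite{LT}. The forcing iterates Todorcevic's side condition posets
\cite{To1} by Neeman's method \cite{Ne}, which was used in \cite{GT} to
preserve an entangled set.

\section{Magidor-Malitz Frames}

Let $L(Q^n)$, $n\ge2$, be first order logic with the quantifier $Q^n$,
and let $L(Q^{<\oo})$ have all these quantifiers. A set $X$ as in the
definition of $Q^n$ is called {\em homogeneous} for $\phi$.
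{\em Consistent} always means consistent with the axioms and rules of
\cite{MM}. The frame $L(\qmm_\alpha)$ is $L(Q^2)$ with these axioms and
the $\aleph_\alpha$-interpretation.

We use three facts from \cite{MM}. Derivations are finite and recursively
checkable, so consistency is absolute. The system is sound for the
$\aleph_1$-interpretation. Under $\diamondsuit$ every consistent sentence
has a model in the $\aleph_1$-interpretation. By taking a Skolem hull, such
a model can be assumed to have cardinality at most $\aleph_1$.

\begin{definition}[\cite{SV}]
A frame is {\em complete} if every consistent sentence has a model, and
{\em $(\lambda,\oo)$-compact} if every consistent theory of cardinality
$\le\lambda$ has a model. It has {\em finite $(\lambda,\oo)$-character} if
in every possible universe the first property implies the second.
\end{definition}

Our combinatorial tools are the following notions. We write $[\oo_1]^m$
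for the set of increasing $m$-tuples, and $x<y$ if every entry of $x$ is
below every entry of $y$. Put
\[p\otimes q=\{x\cat y:x\in p,\ y\in q,\ x<y\},\qquad
p_x=\{y:x\cat y\in p\}.\]
Let $p^k=p\otimes\cdots\otimes p$ ($k$ times), and let $\pi_i(x)\in p$ be
the $i$-th block of $x\in p^k$.

\begin{definition}
\begin{enumerate}
\item An $n$-ary relation $R$ on a set $X$ is {\em thick} if for every
sequence $\la a_\xi:\xi<\oo_1\ra$ in $X$ there are $\xi_0<\cdots<\xi_{n-1}$
with $R(a_{\xi_0},\ldots,a_{\xi_{n-1}})$.
\item A tuple $x\in[\oo_1]^m$ is {\em $C$-separated} if
$\gamma_0\le x_0<\gamma_1\le x_1<\cdots$ for some $\gamma_i\in C$. A set
$p\se[\oo_1]^m$ is {\em null} if for some club $C$ it contains no
$C$-separated tuple. Otherwise it is {\em large}. ``Almost all'' means all
outside a null set.
\item A nonempty $p\se[\oo_1]^m$ is {\em perfect} if every proper initial
segment of a member of $p$ can be continued by one entry, within $p$, in
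uncountably many ways.
\end{enumerate}
\end{definition}

Thus a poset is ccc if and only if its compatibility relation is thick.
The pullback of a thick relation along any function is thick. For $m=1$
null means countable, and for $m=0$ it means empty.

\begin{lemma}\label{large}
\begin{enumerate}
\item The null sets form a proper $\sigma$-ideal. A set $p$ is large if and
only if $\{x\in[\oo_1]^l:p_x\mbox{ is large}\}$ is large, for any $l\le m$.
\item A set is large if and only if it has a perfect subset. Largeness is
absolute between models with the same $\oo_1$.
\item Images and preimages of large sets under coordinate projections are
large.
\item A ccc name for a null set is forced to be included in a fixed ground
model null set.
\item If $m\ge1$ and $p_\gamma\se[\oo_1]^m$, $\gamma<\oo_1$, are large, then
there are a large $p$ and $d:p\to\oo_1$ such that $x\in p_{d(x)}$ for all
$x\in p$, and $\{x:d(x)\le\gamma\}$ is null for all $\gamma$.
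\item If $R$ is a thick $n$-ary relation on a large set $p$, then
$\{x\in p^n:R(\pi_0x,\ldots,\pi_{n-1}x)\}$ is large.
\end{enumerate}
\end{lemma}

\proof (1) follows from the closure of the club filter under countable
and diagonal intersections. The first claim of (2) follows from (1) by
induction on $m$. Hence both largeness and nullity have upward absolute
witnesses. For (3), subtuples of $C$-separated tuples are $C$-separated,
and a tuple separated by the limit points of $C$ can be filled in to a
$C$-separated one. (4) is the corresponding fact about clubs. For (5),
choose distinct $\alpha_\gamma$ such that the section of $p_\gamma$ at
$\alpha_\gamma$ is large. Let $p$ consist of the members of the sets
$p_\gamma$ which begin with $\alpha_\gamma$, and let $d$ give the index.
For (6), given $C$, apply thickness to an $\oo_1$-sequence in $p$ all of
whose finite concatenations are $C$-separated. \qed

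\section{A logic with finite character}

We describe a structure which gives models to all consistent theories at
once. The description has to be first order, because the models of our
sentence may have nonstandard integers.

\begin{definition}
A {\em scheme} consists of nonempty linear orders $I$ and $\Lambda$, where
$\Lambda$ has a least element and every $k\in\Lambda$ has an immediate
successor $k+1$, together with the following for each $k\in\Lambda$: a
partial order $\preceq_k$ on $I$, a function $h_k:I\to\Lambda$, sets
$W_{k,i}\se\Lambda$ for $i\in\Lambda$, and a {\em colour} $c(k)\in\Lambda$.
We require:
\begin{itemize}
\item[(S1)] The orders $\preceq_k$ increase with $k$, and their union is
the order of $I$.
\item[(S2)] The set $(\beta)_k=\{\alpha:\alpha\preceq_k\beta\}$ is a
$\preceq_k$-chain, and $h_k$ maps it isomorphically onto an initial segment
of $\Lambda$.
\item[(S3)] If $k\le l$, $\alpha\preceq_l\beta$, $\alpha'\preceq_l\beta'$,
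$h_l(\alpha)=h_l(\alpha')$ and $h_l(\beta)=h_l(\beta')$, then
$h_k(\beta)=h_k(\beta')$, and $\alpha\preceq_k\beta$ if and only if
$\alpha'\preceq_k\beta'$.
\end{itemize}
Let $a_0,\ldots,a_{n-1}$ be nonempty finite subsets of $I$, and let
$\beta_i=\max a_i$. They are {\em captured at $k$} if for all $i<n$
\begin{itemize}
\item[(C1)] $a_i\se(\beta_i)_k$ and $h_k[a_i]=h_k[a_0]$,
\item[(C2)] $(\beta_i)_k=r\cup e_i$, where $r<e_0<\cdots<e_{n-1}$ and
$e_i\ne\emptyset$,
\item[(C3)] $a_i\se(\beta_{n-1})_{k+1}$ and $h_{k+1}[a_i]=W_{k,i}$.
\end{itemize}
\end{definition}

Here we identify $\oo$ with an initial segment of $\Lambda$. Let $\sigma_n$
be the sentence of $L(Q^n)$ which says:
\begin{enumerate}
\item We have a scheme with $|I|\ge\kappa>|\Lambda|$.
\item There is a set of {\em codes}, each coding a subset of $I$ by means of
a binary relation. Singletons have codes, and the coded sets are closed
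under adding one element.
\item For no colour $c\in\Lambda$ is there a set of $\kappa$ codes, no
$n$-tuple of which codes sets satisfying (C1)--(C3) for some $k$ with
$c(k)=c$.
\end{enumerate}
All the $\sigma_n$ use the same symbols for the scheme. In a model of
$\sigma_n$, every family of $\kappa$ nonempty finite subsets of $I$ contains,
for each $c$, an $n$-tuple captured at some $k$ of colour $c$. By (S1) and
(S2) each $\{\alpha:\alpha\le\beta\}$ has cardinality $\le|\Lambda|$. Hence
$|I|=\kappa=|\Lambda|^+$.

\begin{lemma}\label{cons}
The theory $\{\sigma_n:2\le n<\oo\}$ is consistent.
\end{lemma}

\proof By soundness it suffices to force a model for $\kappa=\aleph_1$. We
take $I=\oo_1$ and $\Lambda=\oo$. A condition consists of a finite
$u\se\oo_1$, a number $K$, orders $\preceq_k$ and functions $h_k$ on $u$ for
$k\le K$, and $W_{k,i}$, $c(k)$ for $k<K$. It must satisfy (S1)--(S3), so
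that $\preceq_K$ is the natural order of $u$. The sets $W_{k,i}$ are finite,
and all but finitely many are empty. A stronger condition keeps these data,
and gives the points of $u$ no new $\preceq_k$-predecessors for $k\le K$.

We can always pass from $K$ to $K+1$. At the same time we can add any new
ordinal, making it an isolated point of height $0$ at the levels $k\le K$.
So the generic object is a scheme.

Suppose $n$ isomorphic conditions have domains $r\cup e_i$ with
$r<e_0<\cdots<e_{n-1}$. Their union, with the natural order added as
level $K+1$, is a common extension, and $W_{K,i}$ and $c(K)$ can be chosen
freely. Indeed, any two $\preceq_k$-comparable points, $k\le K$, lie in one
of the given conditions, which gives (S2) and (S3). So the forcing is ccc.

Finally, suppose an uncountable family of finite sets is named, and fix a
colour $c$. Below any condition we find $\aleph_1$ conditions which put
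distinct subsets of their domains into the family. Choose $n$ of them as
above, with the sets $a_i$ in corresponding positions. Amalgamate them with
$W_{K,i}=h_{K+1}[a_i]$ and $c(K)=c$. Then the $a_i$ are captured at $K$. \qed

\begin{lemma}\label{finite}
Suppose a scheme and a finite $K\se\Lambda$ are given. For $k\in K$ let
$\Phi_k$ be a thick $n_k$-ary relation on $[\oo_1]^{m_k}$. For a finite
$u\se I$, call an increasing map $f:u\to\oo_1$ {\em $K$-good} if
$\Phi_k(f[a_0],\ldots,f[a_{n_k-1}])$ whenever $k\in K$ and the $a_i$ are
$m_k$-element subsets of $u$ captured at $k$. Then the $K$-good maps form a
large subset of $[\oo_1]^{|u|}$.
\end{lemma}

\proof We first describe how to {\em fold} $u$ at a level $l$. Let $u'$
consist of the $\gamma$ such that $h_l(\gamma)\in h_l[u]$ and
$\gamma\preceq_l\beta$ for some $\beta\in u$. This is a finite superset of
$u$. Let $\beta^*\in u$ maximize $h_l$, and put $v=u'\cap(\beta^*)_l$. For
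$\beta\in u'$, the map $(\beta)_l\to(\beta^*)_l$ which preserves $h_l$ takes
$u'\cap(\beta)_l$ onto an initial segment of $v$. By (S3) it preserves being
captured at any $k<l$.

Let $p$ be a perfect set of maps on $v$. An increasing map on $u'$
{\em follows $p$} if its values on each $u'\cap(\beta)_l$ form an initial
segment of a member of $p$. Such maps can be built point by point in
increasing order, with uncountably many choices at each point. So they form
a large set, and so do their restrictions to $u$. A tuple captured at $k<l$
lies in one $\preceq_l$-chain. Hence, if $K'$ lies below $l$ and the members
of $p$ are $K'$-good, then so is every map which follows $p$.

We now use induction on $|K|$, the empty case being trivial. Let $k=\max K$
and $n=n_k$. By folding at $k+1$ we may assume that $u$ is a
$\preceq_{k+1}$-chain. By (C3) there is then at most one relevant tuple
$(a_0,\ldots,a_{n-1})$ in $u$ captured at $k$. If there is none, we are done
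by induction. Otherwise fold $u$ at $k$, and let $p$ be a perfect set of
$(K\setminus\{k\})$-good maps on $v$.

Let $r$ and $e_i$ be the sets in (C2), intersected with $u'$. The sets
$r\cup e_i$ all fold onto the same initial segment of $v$, and the $a_i$ fold
onto the same subset of it. For each choice of values on $r$ allowed by $p$,
the allowed continuations to $e_0$ form a large set. Apply
Lemma~\ref{large}(6) to this set and the pullback of $\Phi_k$. By
Lemma~\ref{large}(1,2) we get a perfect set $q$ of maps on
$e=r\cup e_0\cup\cdots\cup e_{n-1}$ which follow $p$ and satisfy
$\Phi_k(f[a_0],\ldots,f[a_{n-1}])$.

Now choose values on $u'$ in increasing order, using $q$ at the points of
$e$ and $p$ at the other points. There are always uncountably many choices.
As $e$ is downward closed in $(u',\preceq_k)$, the resulting maps follow $p$.
Their restrictions to $u$ are $K$-good and form a large set. \qed

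\begin{proposition}\label{fund}
Work in the $\kappa$-interpretation. If $\sigma_n$ has a model, then every
consistent $L(Q^n)$-theory of cardinality $<\kappa$ has a model. If
$\{\sigma_n:2\le n<\oo\}$ has a model, the same holds for $L(Q^{<\oo})$.
\end{proposition}

\proof Fix the scheme, and let $\mu=|\Lambda|$, so that $\kappa=\mu^+$. Let
$\Sigma$ be consistent with $|\Sigma|\le\mu$. After relativizing $\Sigma$ to a
new predicate, we may assume that under $\diamondsuit$ each finite part of
$\Sigma$ has, in the $\aleph_1$-interpretation, a model with universe $\oo_1$.

Add a predicate $P_\phi$ for each formula $\phi$. Let $\Sigma'$ be the first
order theory which says:
\begin{enumerate}
\item $P_\phi$ agrees with $\phi$ for atomic $\phi$, respects the connectives
and $\exists$, and holds for $\phi\in\Sigma$.
\item If $\psi(\vec z)=Q^n\vec x\,\phi(\vec x,\vec z)$ and $P_\psi(\vec z)$,
then a new function $G_\psi(\vec z,\cdot)$ is one-to-one and its range is
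homogeneous for $P_\phi(\cdot,\vec z)$.
\item There are built-in Skolem functions.
\end{enumerate}
A {\em task} consists of a formula $\psi$ as in (2), a number $m\ge1$, and
$m$-ary terms $\vec s$, $t$. Its formula $\Phi(y_0,\ldots,y_{n-1})$, in
$m$-tuples $y_i$, is the negation of the statement
\begin{quote}
the $\vec s(y_i)$ have a common value $\vec z$ with $\neg P_\psi(\vec z)$, and
the $t(y_i)$ are distinct and form a homogeneous set for
$P_\phi(\cdot,\vec z)$.
\end{quote}
Assign a task to each colour so that all tasks are used. Take new constants
$d_\alpha$, $\alpha\in I$, and write $d_a$ for the tuple indexed by $a$. Let
$\Sigma^*$ consist of $\Sigma'$, the sentences $d_\alpha\ne d_\beta$ for
$\alpha\ne\beta$, and the sentences $\Phi(d_{a_0},\ldots,d_{a_{n-1}})$, where
the $a_i$ are $m$-element sets captured at $k$, and $\Phi$, $m$, $n$ come
from the task of $c(k)$.

We claim that every finite part of $\Sigma^*$ has a model. This is absolute,
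so we may check it in a forcing extension satisfying $\diamondsuit$. There
the scheme still satisfies (S1)--(S3). Take an $\aleph_1$-model with universe
$\oo_1$ of the sentences of $\Sigma$ involved, and expand it in the intended
way. Each $\Phi$ defines a thick relation in it, since an $\oo_1$-sequence
violating thickness would give an uncountable homogeneous set for a false
instance of $\psi$. Lemma~\ref{finite} now provides values for the constants.

Let $B$ be the Skolem hull of the constants in a model of $\Sigma^*$. Then
$|B|=\kappa$. We show by induction that $P_\phi$ agrees with $\phi$ in $B$.
The only case to consider is $\psi=Q^n\vec x\,\phi$. If $P_\psi(\vec z)$
holds, use $G_\psi$. Suppose $P_\psi(\vec z)$ fails and $X$ is a homogeneous
set of cardinality $\kappa$. For $x\in X$ write $x=t(d_{a_x})$ and
$\vec z=\vec s(d_{a_x})$. As $\kappa=\mu^+$, we may assume that $|a_x|$,
$\vec s$ and $t$ do not depend on $x$. Then the sets $a_x$ are distinct, so
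$n$ of them are captured at a level whose colour carries this task. This
contradicts $\Sigma^*$. \qed

\begin{theorem}\label{main1}
Let $\kappa$ be an uncountable cardinal and $n\ge2$. In the
$\kappa$-interpretation the following conditions are equivalent:
\begin{enumerate}
\item $\sigma_n$ has a model.
\item Every consistent sentence of $L(Q^n)$ has a model.
\item Every consistent $L(Q^n)$-theory of cardinality $<\kappa$ has a model.
\end{enumerate}
In particular $L(\qmm_\alpha)$ has finite $(\lambda,\oo)$-character for all
$\alpha>0$ and $\lambda<\aleph_\alpha$. Moreover, if every recursive
consistent $L(Q^{<\oo})$-theory has a model, then so does every consistent
$L(Q^{<\oo})$-theory of cardinality $<\kappa$.
\end{theorem}

\proof Combine Lemma~\ref{cons} and Proposition~\ref{fund}. \qed

The bound in (3) cannot be raised. The theory which puts $\kappa$ distinct
constants into a set of cardinality $<\kappa$ is consistent and has no model.

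\section{Generic models with certificates}

From now on we consider $L(Q^2)$ in the $\aleph_1$-interpretation, and
relations are binary. We aim at a universe in which a sentence has a model
exactly when the existence of such a model is consistent with a certain
recursive first order theory $\Theta$. This theory says that every thick
relation becomes thick on a rectangle after forcing with one of a designated
family of posets. In this section we build models from $\Theta$. In the next
we make $\Theta$ true without damaging them.

By a {\em tree} we mean a partial order with a height function into an
$\aleph_1$-like linear order, such that the levels are countable, the
predecessors of each node are mapped isomorphically onto an initial segment,
and each node has extensions on all higher levels and two incomparable
extensions. A {\em branch} is a chain meeting every level. The cone above
$t$ is $T[t]$. We force with trees upwards, and use the following facts.

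\begin{itemize}
\item[(T1)] If a finite product of trees is ccc, then it adds no reals, and
every tuple of branches through the factors, in any outer model, is generic
for it.
\item[(T2)] A forcing whose square is ccc adds no new branch to a tree
\cite{Un}.
\end{itemize}
For (T1), a maximal antichain is countable, so every tuple of sufficiently
high nodes extends one of its members.

\begin{definition}
A {\em test system} consists of a countable set $J$, trees $T_v$ for
$v\in J$, a family $H$ of pairs and triples from $J$ with each point in at
most two triples, and posets $O_e\cong O_e\times O_e$ of cardinality
$\le\aleph_1$ for $e\in H$. We require that the following posets, called the
{\em tests}, are ccc:
\begin{itemize}
\item[(I)] $T_{v_1}[t_1]\times\cdots\times T_{v_l}[t_l]$, where $0\le l\le6$,
and $t_i,t_j$ are incomparable whenever $i\ne j$ and $v_i=v_j$.
\item[(II)] $\prod_{v\in e}T_v\times O_e$, where $e\in H$.
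\end{itemize}
\end{definition}

The shape of the tests will matter only in the last section.

\begin{definition}
Let $R$ be a relation on $X$, and let $f,f'$ map $A,B\se[\oo_1]^m$
respectively into $X$. The pair $(A,B)$ is {\em $(R,f,f')$-linked} if for all
large $A'\se A$ and $B'\se B$ there is $x\in A'$ such that $f(x)Rf'(y)$ for a
large set of $y\in B'$. For a family $\cS$ of posets, consider the statement:
\begin{itemize}
\item[$(*)$] If $m\ge1$, $p\se[\oo_1]^m$ is large and $R$ is thick on $p$,
then there are $i,j<k<\oo$ and a condition in some $S\in\cS$ which forces that
there is an $(R,\pi_i,\pi_j)$-linked pair of large subsets of $p^k$.
\end{itemize}
Let $\Theta$ be the theory which consists of ${\rm ZFC}^-$ (with Collection
and the well-ordering theorem), the existence of $V_{\oo+\oo}$, and the
existence of a test system whose tests satisfy $(*)$.
\end{definition}

Thickness itself is too weak to be carried through our iteration. We carry
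the following witness instead.

\begin{definition}
Let $R$ be a relation on $X$. A {\em tower} is a decreasing sequence
$A=\la A(\gamma):\gamma<\oo_1\ra$ of subsets of $X$. Towers $A,B$ are
{\em joined} if for all sequences $a_\xi\in A(\xi)$ and $b_\xi\in B(\xi)$
there are $\xi<\eta$ with $a_\xi Rb_\eta$.

Let $\la S_i,\dot A_i,\dot B_i:i<\oo_1\ra$ be such that $S_i\in\cS$ forces
that $\dot A_i,\dot B_i$ are joined towers. Write $(\xi,a)\lhd(\eta,b)$ if
$\xi<\eta$ and, for some $i<\xi$, a condition in $S_i$ forces
$a\in\dot A_i(\xi)$ and $b\in\dot B_i(\eta)$. The sequence is a
{\em certificate} for $R$ over $\cS$ if for every stationary $E$ and all
$y_\delta\in X$, $\delta\in E$, there are $\xi,\eta\in E$ with
$(\xi,y_\xi)\lhd(\eta,y_\eta)$.
\end{definition}

Fix a countable model $\mn$ of $\Theta$, possibly with nonstandard integers,
and a test system of $\mn$ witnessing $(*)$. A {\em support} is a subset $u$
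of $\oo_1\times{\mathbb Q}^\mn$ which meets finitely many columns
$\{\alpha\}\times{\mathbb Q}^\mn$, each in a set that is finite in the sense of
$\mn$. We order $u$ lexicographically. It has a size $|u|\in\oo^\mn$, and an
inclusion $u\se u'$ determines a coordinate projection in $\mn$. We call $u$
{\em above $\delta$} if it meets no column $\alpha<\delta$.

Let $\bK_\mn$ consist of the pairs $(u,p)$ such that
$\mn\models$ ``$p\se[\oo_1]^{|u|}$ is large''. Put $(u',p')\le(u,p)$ if
$u\se u'$ and $p'$ projects into $p$. This poset depends only on $\mn$ and
$\oo_1$. Among uncountably many conditions, uncountably many have the same
$p$ and supports forming an increasing $\Delta$-system. Any two of these are
compatible, as witnessed by
$\{x\cat y\cat y':y,y'\in p_x,\ y<y'\}$, where $x$ has the length of the root.
So $\bK_\mn$ has property K.

By Lemma~\ref{large}(3), a generic filter gives a coherent system of
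ultrafilters on the sets $[\oo_1]^{|u|}$ of $\mn$. Let $\mn^*\succ\mn$ be the
direct limit of the ultrapowers, formed with functions in $\mn$. Let $c_u$ be
the element represented by the identity at $u$. Every element of $\mn^*$ is
$f(c_u)$ for some $u$ and $f\in\mn$, and $(u,p)$ forces $c_u\in p$.

By Lemma~\ref{large}(1), $\mn^*$ has no new integers. Its $\oo_1$ contains the
$\aleph_1$ distinct elements $c_u$ with $|u|=1$. Thus $|\mn^*|=\aleph_1$, and
{\em a set of $\mn^*$ is countable in $\mn^*$ if and only if it really is
countable}. We identify objects of $\mn^*$ with their extensions.

\begin{lemma}\label{dense}
The following is forced by $\bK_\mn$. Suppose $E$ is stationary, and for
$\delta\in E$ we have $y_\delta\in\mn^*$ and a support $v_\delta$ above
$\delta$. Then there are $E'\se E$, supports $z_\delta\supseteq v_\delta$ above
$\delta$ for $\delta\in E'$, and $m\ge1$, $f$ and a large $p\se[\oo_1]^m$ in
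$\mn^*$, such that:
\begin{enumerate}
\item $|z_\delta|=m$, $y_\delta=f(c_{z_\delta})$, and $v_\delta$ has the same
position in each $z_\delta$.
\item If $\mn^*\models$ ``$i,j<k$ and $p'\se p^k\otimes p^k$ is large'', then
there are arbitrarily large $\xi<\eta$ in $E'$, and supports $z$ above $\xi$ and
$z'$ above $\eta$, with $c_z\cat c_{z'}\in p'$, $\pi_i(c_z)=c_{z_\xi}$ and
$\pi_j(c_{z'})=c_{z_\eta}$.
\end{enumerate}
\end{lemma}

\proof Let $q$ force the hypothesis. For stationarily many $\delta$ there is
$q_\delta=(u_\delta,p_\delta)\le q$ which forces $\delta\in\dot E$, decides
$\dot v_\delta\se u_\delta$, and forces $\dot y_\delta=f_\delta(c_{u_\delta})$.
We may assume that $u_\delta$ meets column $\delta$. Let $z_\delta$ be the part
of $u_\delta$ above $\delta$. By Fodor's Lemma we pass to a stationary set
$E_1$ on which $r=u_\delta\setminus z_\delta$, $p_1=p_\delta$, $f_1=f_\delta$ and
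the position of $v_\delta$ are constant. We may also assume that $r$ includes
the support of $q$, and that $z_\xi$ lies below column $\eta$ for $\xi<\eta$ in
$E_1$.

We show that $q_1=(r,\{x:(p_1)_x\mbox{ is large}\})\le q$ forces the
conclusion, with $p=(p_1)_{c_r}$, $f=f_1(c_r,\cdot)$ and
$E'=\{\delta\in E_1:q_\delta\mbox{ is in the generic filter}\}$. Only (2)
needs proof. Let $(u,p_2)\le q_1$ decide $i,j,k$ and force $p'=h(c_u)$. We may
assume that for every $x\in p_2$ the set $h(x)$ is a large subset of
$((p_1)_{x\rs r})^{2k}$, above $x$. Take $\xi<\eta$ in $E_1$ above $u$. Enlarge
$z_\xi$ to $z$ by putting $im$ points before it in its first column, and
$(k-i-1)m$ points after it in its last column. Enlarge $z_\eta$ to $z'$ in the
same way, using $j$. Then
$(u\cup z\cup z',\{x\cat y:x\in p_2,\ y\in h(x)\})$ extends $(u,p_2)$, $q_\xi$
and $q_\eta$, and forces $c_z\cat c_{z'}\in p'$. \qed

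By (2) with $k=1$, a first order property shared by all the $c_{z_\delta}$
holds in $\mn^*$ for almost all members of $p$. We may shrink $p$ so that it
holds for all of them.

\begin{proposition}\label{generic}
In the extension by $\bK_\mn$, every relation which is thick in $\mn^*$ is
thick. Hence the test system of $\mn^*$ is a test system. Moreover every such
relation has a certificate over its tests.
\end{proposition}

\proof Let $R$ be thick on $X$ in $\mn^*$. Given $y_\delta\in X$, take $p$ and
$f:p\to X$ from Lemma~\ref{dense}. In $\mn^*$ the set
$\{x\cat y\in p\otimes p:f(x)Rf(y)\}$ is large by Lemma~\ref{large}(6). So
$y_\xi Ry_\eta$ for some $\xi<\eta$. In particular the tests are really ccc.
The other requirements on a test system concern only first order properties
and countability.

Consider all $(S,m,f,f',\dot A,\dot B)$ in $\mn^*$ such that, in $\mn^*$, $S$ is
a test, $f,f':[\oo_1]^m\to X$, and $S$ forces that $(\dot A,\dot B)$ is
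$(R,f,f')$-linked. For a filter $g$ which is really generic for $S$, let
$A^\circ(\gamma)$ consist of the elements $f(c_v)$ such that $v$ is above
$\gamma$ and $\mn^*\models s\Vdash c_v\in\dot A$ for some $s\in g$. Define
$B^\circ(\gamma)$ in the same way from $f'$ and $\dot B$. We claim that the
triples $(S,\dot A^\circ,\dot B^\circ)$, listed in length $\oo_1$, form a
certificate.

{\em The towers are joined.} Suppose $s$ forces that $\dot a_\xi,\dot b_\xi$
are a counterexample. Choose $s_\delta\le s$ and supports $v_\delta,w_\delta$
above $\delta$ such that $s_\delta$ forces $\dot a_\delta=f(c_{v_\delta})$ and
$\dot b_\delta=f'(c_{w_\delta})$, and
$\mn^*\models s_\delta\Vdash c_{v_\delta}\in\dot A\wedge c_{w_\delta}\in\dot B$.
On a stationary set, $v_\delta$ and $w_\delta$ have fixed positions in their
union. Apply Lemma~\ref{dense} to the $s_\delta$ and these unions. In $\mn^*$
we get a large $p$, a map $t:p\to S$ and projections $\pi,\pi'$ such that
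$t(x)\Vdash\pi x\in\dot A\wedge\pi'x\in\dot B$ for all $x\in p$. It suffices to
show in $\mn^*$ that
\[p'=\{x\cat y\in p\otimes p:t(x),t(y)\mbox{ are compatible and }
f(\pi x)Rf'(\pi'y)\}\]
is large. For then there are $\xi<\eta$ such that $s_\xi$ and $s_\eta$ have a
common extension, and it forces $\dot a_\xi R\dot b_\eta$.

So argue in $\mn^*$, and suppose $p'$ is null. Removing a null set from $p$, we
may assume that all sections $p'_x$ are null. By Lemma~\ref{large}(4), some
condition forces that $p_g=\{x\in p:t(x)\in g\}$ is large. In such an
extension let $A'=\pi[p_g]$, and for $a\in A'$ fix $x(a)\in p_g$ projecting to
$a$. For each $\gamma$, almost all $y\in p_g$ satisfy $x(a)<y$ and
$y\notin p'_{x(a)}$ for every $a\in A'\cap[\gamma]^m$. Their images under
$\pi'$ form a large set of $b\in B$ such that $f(a)Rf'(b)$ fails for all these
$a$. Lemma~\ref{large}(5) gives a large $B'\se B$ such that, for each
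$a\in A'$, $f(a)Rf'(b)$ fails for almost all $b\in B'$. So $(A,B)$ is not
linked, a contradiction.

{\em The condition on stationary sets.} Given $y_\delta\in X$, $\delta\in E$,
take $p$ and $f:p\to X$ from Lemma~\ref{dense}. Apply $(*)$ in $\mn^*$ to the
pullback of $R$ along $f$. We get $i,j<k$, a test $S$, and names
$\dot A,\dot B$ for subsets of $p^k$ which some condition forces to be large.
We can arrange that they are always $(R,f\pi_i,f\pi_j)$-linked, by making them
empty off that condition. So they give one of our triples. The set of
$x\cat y$ such that some $s\in S$ forces $x\in\dot A$ and $y\in\dot B$ is large
in $\mn^*$. Lemma~\ref{dense}(2) gives $\xi<\eta$ in $E$, beyond the index of
this triple, and a condition forcing $y_\xi\in\dot A^\circ(\xi)$ and
$y_\eta\in\dot B^\circ(\eta)$. \qed

\section{A forcing which respects certificates}

In this section $\kappa$ is inaccessible, $\cS\in V_\kappa$ is a family of ccc
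posets containing the trivial one, and $\cR\in V_\kappa$ is a family of
relations, each with a fixed certificate over $\cS$. We force $(*)$ while
keeping the members of $\cR$ thick.

Let $\cJ$ consist of the quadruples $(S,R_0,\dot A_0,\dot B_0)$ given by the
certificates, together with a {\em trivial} quadruple for each $S\in\cS$, in
which $X=\{0\}$, $0R_00$, and both towers are constantly $X$.

\begin{definition}
Let $R$ be a relation on a large $p\se[\oo_1]^m$. For $x,y\in p^k$ write
$xR^*y$ if $\pi_i(x)R\pi_j(y)$ for some $i,j<k$. A function $f$ on a large set
{\em tends to} a tower $A_0$ if, for each $\gamma$, almost all its values lie in
$A_0(\gamma)$.

An {\em obstruction} for $(m,p,R)$ from $(R_0,A_0,B_0)$ consists of $k\ge1$,
large sets $A,B\se p^k$, a function $f$ on $A$ tending to $A_0$, and a function
$f'$ on $B$ tending to $B_0$, such that for each $x\in A$ and almost all
$y\in B$
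\[f(x)R_0f'(y)\ \Rightarrow\ xR^*y.\]
The triple $(m,p,R)$ is {\em harmless} if there is no
$(S,R_0,\dot A_0,\dot B_0)\in\cJ$ such that a condition in $S$ forces an
obstruction from $(R_0,\dot A_0,\dot B_0)$.
\end{definition}

An obstruction remains one in every extension with the same $\oo_1$.

\begin{lemma}\label{obs}
If there is an obstruction from joined towers $A_0,B_0$, then for some $i,j<k$
there is an $(R,\pi_i,\pi_j)$-linked pair of large subsets of $p^k$.
\end{lemma}

\proof Otherwise we can shrink $A$ and $B$, once for each pair $(i,j)$, to
large sets such that for each $x\in A$ the relation $xR^*y$ fails for almost
all $y\in B$. Then so does $f(x)R_0f'(y)$. Choose $x_\xi\in A$ with
$f(x_\xi)\in A_0(\xi)$. Then choose $y_\eta\in B$ with $f'(y_\eta)\in B_0(\eta)$
such that $f(x_\xi)R_0f'(y_\eta)$ fails for all $\xi<\eta$. So the towers are
not joined. \qed

\begin{lemma}\label{reflect}
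Let $A_0,B_0$ be joined towers for a relation $R_0$ on $X$. Suppose that $k=0$,
or that there is no obstruction for $(m,p,R)$ from them. Let $D\se p^k\times X$
be such that $\{x:\exists a\in A_0(\gamma)\ (x,a)\in D\}$ is large for every
$\gamma$. Let $M\prec H(\chi)$ be countable and contain these objects, and put
$\delta=M\cap\oo_1$. If $b\in B_0(\delta)$ and $y\in p^k$ lies in no null set
from $M$, then there is $(x,a)\in D\cap M$ such that $aR_0b$ and not $xR^*y$.
\end{lemma}

\proof Suppose not. If $k=0$, choose in $M$ a sequence $a_\xi\in A_0(\xi)$ with
$(\emptyset,a_\xi)\in D$. For every $\eta<\delta$ there is $b_\eta\in B_0(\eta)$,
namely $b$, such that $a_\xi R_0b_\eta$ fails for all $\xi<\eta$. By elementarity
this holds for every $\eta<\oo_1$, so the towers are not joined.

Let $k\ge1$. By Lemma~\ref{large}(5) there are in $M$ a large $A\se p^k$ and a
function $f\se D$ on $A$ tending to $A_0$. Let $B_\gamma$ be the set of
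$y'\in p^k$ for which there is $b'\in B_0(\gamma)$ such that
\[f(x)R_0b'\ \Rightarrow\ xR^*y'\qquad\mbox{for all }x\in A\cap[\gamma]^{km}.\]
For $\gamma<\delta$ we have $y\in B_\gamma\in M$, so $B_\gamma$ is large. By
elementarity every $B_\gamma$ is large. Take $B$ and $d$ from
Lemma~\ref{large}(5), and let $f'(y')$ witness $y'\in B_{d(y')}$. This is an
obstruction. \qed

Let $\la\tau_\alpha:\alpha<\kappa\ra$ list each element of $V_\kappa$ at
stationarily many ordinals of uncountable cofinality. Expand $(V_\kappa,\in)$ by
this sequence and by $\cJ$. A {\em small node} is a countable elementary
submodel. A {\em transitive node} is an elementary submodel $V_\alpha$ with
${\rm cf}(\alpha)>\oo$, and $\Omega$ is the set of such $\alpha$. A {\em side
condition} is a finite set of nodes which is closed under intersections and in
which, in order of rank, each node belongs to the next. We use the following
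result of Neeman.

\begin{lemma}[{\cite[Section 2]{Ne}}]\label{neeman}
Let $s$ be a side condition and $M\in s$. Let $t\in M$ be a side condition with
$s\cap M\se t$. Then the closure $u$ of $s\cup t$ under intersections is a side
condition, and $u\cap M=t$. Every node of $u$ outside $s\cup t$ has the form
$N\cap V_\beta$, with $N\in s$ small and $V_\beta\in t$. If $M$ is transitive,
then $u=s\cup t$.
\end{lemma}

We define a poset $\bA$ by recursion, writing $\bA_\alpha=\bA\cap V_\alpha$ and
$\Gamma_\alpha$ for its generic filter. A condition is a pair $q=(s,w)$, where
$s$ is a side condition. The function $w$ assigns to each $\alpha$ with
$V_\alpha\in s$ a finite set $w(\alpha)$ of increasing tuples of countable
ordinals, linearly ordered by $<$. For each such $\alpha$,
$q\rs\alpha=(s\cap V_\alpha,w\rs\alpha)$ must be a condition. If
$w(\alpha)\ne\emptyset$, it must force in $\bA_\alpha$ that:
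\begin{itemize}
\item[(a)] $\tau_\alpha$ names a harmless triple $(m,p,R)$, $w(\alpha)\se p$, and
no $x<y$ in $w(\alpha)$ satisfy $xRy$.
\item[(b)] For each small $N\in s$ with $\alpha\in N$, the concatenation of
$w(\alpha)\setminus N$ lies in no null set from $N[\Gamma_\alpha]$.
\end{itemize}
The order is coordinatewise reverse inclusion.

If $\alpha\in N$, then $\bA_\alpha\in N$, and every set of tuples in
$N[\Gamma_\alpha]$ has a name in $N\cap V_{\alpha+\oo}$. Therefore {\em clause (b)
for $N$ is equivalent to clause (b) for $N\cap V_\beta$}, for any $\beta>\alpha$
in $\Omega$. With Lemma~\ref{neeman} this shows that if $V_\alpha\in s$, then the
union of $q$ with any extension of $q\rs\alpha$ in $\bA_\alpha$ is a condition. So
$q$ forces that the generic filter meets $\bA_\alpha$ in a generic filter. Also,
the node $V_\alpha$ can be added to any member of $\bA_\alpha$.

We next amalgamate over a small node. Let $\lambda\in\Omega\cup\{\kappa\}$, let
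$q=(s,w)\in\bA_\lambda$, and let $M\in s$ be small. Let $\alpha$ be largest with
$V_\alpha\in s\cap M$, and assume that $\bA_\alpha$ preserves $\oo_1$. Take
$\Gamma_\alpha\ni q\rs\alpha$, and put $k=|w(\alpha)\setminus M|$. In
$V[\Gamma_\alpha]$ let $P$ be the set of $r=(t,v)\in\bA_\lambda$ such that
$s\cap M\se t$, $r\rs\alpha\in\Gamma_\alpha$, and $v(\alpha)$ consists of
$w(\alpha)\cap M$ followed by $k$ further tuples. Let $y(r)$ be the concatenation
of these $k$ tuples. Note that $q\in P$. If there is no such $\alpha$, we take
$\bA_\alpha$ to be trivial and $k=0$, and require only $s\cap M\se t$.

\begin{lemma}\label{amalg}
If $r\in P\cap M$ and not $y(r)R^*y(q)$, where $R$ is named by $\tau_\alpha$, then
$r$ and $q$ are compatible.
\end{lemma}

\proof Let $u$ be as in Lemma~\ref{neeman}. Choose $q'\in\Gamma_\alpha$ which
extends $q\rs\alpha$ and $r\rs\alpha$ and forces the hypothesis. Each node of
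$u\cap V_\alpha$ is an intersection of nodes of $(s\cup t)\cap V_\alpha$, so it is
a node of $q'$. Hence $u$ together with the nodes of $q'$ is a side condition.
Below $\alpha$ use the tuples of $q'$, and at $\alpha$ use
$v(\alpha)\cup w(\alpha)$. Above $\alpha$ the transitive nodes of $s$ and $t$ are
distinct, and we use $w$ or $v$ accordingly.

Clause (a) is clear. Below $\alpha$, clause (b) follows by intersecting the nodes
with $V_\alpha$. Consider $V_\beta\in u$ with $\beta\ge\alpha$, or any
$V_\beta\in u$ if there is no $\alpha$. Let $V_{\beta'}$ be the next transitive
node of $u$, or $V_\kappa$ if there is none. It suffices to check (b) for the
small nodes $N\ni\beta$ between $V_\beta$ and $V_{\beta'}$. The nodes in this
interval form an $\in$-chain. If $N\notin t$, then $N$ is a node of $s$ or the
intersection of one with a transitive node.

If $\beta\notin M$, then $N\notin t$, and (b) holds because it holds for $q$. If
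$\beta\in M$, then $M\cap V_{\beta'}$ is in the chain, and there are two cases. If
$N\supseteq M\cap V_{\beta'}$, then $N\notin t$ and $v(\beta)\se N$, so again
nothing is required beyond what $q$ gives. Otherwise $N\in M$, so $N\in t$. For
$\beta\ne\alpha$ we use (b) for $r$. For $\beta=\alpha$, let $x$ be the
concatenation of $v(\alpha)\setminus N$, and let $Z\in N[\Gamma_\alpha]$ be null. By
(b) for $r$ and Lemma~\ref{large}(1), $Z_x$ is null. It belongs to
$M[\Gamma_\alpha]$, so $x\cat y(q)\notin Z$ by (b) for $q$. \qed

Taking $q=(\{M\},\emptyset)$, we see that every condition in $M$ has an extension
in which $M$ is a node.

\begin{lemma}\label{induction}
Let $\lambda\in\Omega\cup\{\kappa\}$. Let $M^*\prec H(\chi)$ be countable and
contain $\lambda$ and the parameters of the construction. Put
$M=M^*\cap V_\lambda$ and $\delta=M\cap\oo_1$, and let $M$ be a node of
$q\in\bA_\lambda$.
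\begin{itemize}
\item[(A)] For $S\in\cS\cap M^*$, $(q,1)$ is $M^*$-generic for
$\bA_\lambda\times S$. Hence $\bA_\lambda$ is proper, and the members of $\cS$
remain ccc.
\item[(B)] After forcing with $\bA_\lambda$, the towers in $\cJ$ are still forced
to be joined.
\item[(C)] For a relation on $X$ in $\cR\cap M^*$, $q$ forces: if
$Y\se\oo_1\times X$ is in $M^*[\Gamma_\lambda]$ and $(\delta,b)\in Y$, then
$(\delta,b)$ has a $\lhd$-predecessor in $Y$.
\end{itemize}
\end{lemma}

\proof The three claims hold for the trivial forcing. Indeed, if (C) failed, the
set of $\xi$ for which some $(\xi,y)\in Y$ has no $\lhd$-predecessor in $Y$ would
belong to $M^*$ and contain $\delta$. It would be stationary, contrary to the
definition of a certificate.

We use induction on $\lambda$. In each part we first extend $q$ as indicated, and
then define $\alpha$, $\Gamma_\alpha$, $P$ and $y$ as above. The induction
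hypothesis applies to $q\rs\alpha$, since it has the node $M^*\cap V_\alpha$.
Also $P\in M^*[\Gamma_\alpha]$.

Let $(S,R_0,\dot A_0,\dot B_0)\in\cJ\cap M^*$, let $g$ be $S$-generic over
$V[\Gamma_\alpha]$, and put $M'=M^*[\Gamma_\alpha][g]$. By induction
$M'\cap V=M^*$, and $A_0,B_0$ are joined. By (b) and Lemma~\ref{large}(4), $y(q)$
lies in no null set from $M'$. If $k>0$, there is no obstruction, by (a). So
Lemmas \ref{reflect} and \ref{amalg} give:
\begin{itemize}
\item[(\dag)] Suppose $D\se P\times X$ is in $M'$, and
$\{y(r):\exists a\in A_0(\gamma)\ (r,a)\in D\}$ is large for every $\gamma$. Then
for each $b\in B_0(\delta)$ there is $(r,a)\in D\cap M^*$ such that $aR_0b$ and
$r$ is compatible with $q$.
\end{itemize}
The largeness hypothesis holds if $(q,a)\in D$ for some $a\in A_0(\delta)$. For the
trivial quadruple, (\dag) says that if $D\se P$ is in $M'$ and $y[D]$ is large, then
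some $r\in D\cap M^*$ is compatible with $q$.

(A) Let $D_0\in M^*$ be open dense in $\bA_\lambda\times S$. Extend a given
condition below $(q,1)$ to $(q,s)\in D_0$, and take $g\ni s$. Apply (\dag) to
$\{r\in P:\exists s'\in g\ (r,s')\in D_0\}$, which contains $q$. We get a member of
$D_0\cap M^*$ compatible with $(q,s)$.

(B) Suppose a condition of $\bA_\lambda\times S$ forces that
$\dot a_\xi,\dot b_\xi$ are a counterexample. Choose $M^*$ containing all this.
Extend the condition to $(q,s)$ which has the node $M$ and decides $\dot a_\delta$
and $\dot b_\delta=b$. Take $g\ni s$. Let $D$ consist of the $(r,a)$ with $r\in P$
such that $(r,s')\Vdash\dot a_\xi=a$ for some $s'\in g$ and some $\xi$. By (\dag)
there are such $r,a,s',\xi$ in $M^*$ with $aR_0b$ and $r$ compatible with $q$. A
common extension of $(r,s')$ and $(q,s)$ forces $\dot a_\xi R_0\dot b_\delta$,
although $\xi<\delta$.

(C) Extend $q$ to force $(\delta,b)\in\dot Y$, where $\dot Y\in M^*$. Work in
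$V[\Gamma_\alpha]$. For $i<\oo_1$ let $\dot D_i$ be the $S_i$-name for
\[\{r\in P:r\Vdash(\xi,a)\in\dot Y\mbox{ for some }\xi>i\mbox{ and }
a\in\dot A_i(\xi)\},\]
and let $e_i$ be the Boolean value of ``$y[\dot D_i]$ is large''. For $i<\delta$ we
have $\|b\in\dot A_i(\delta)\|\le e_i$, because $b\in A_i(\delta)$ implies
$q\in D_i$. Let $Y'$ be the set of $(\xi,a)$ such that for all $i<\xi$
\[\|a\in\dot A_i(\xi)\|\le e_i\quad\mbox{and}\quad
\|a\in\dot B_i(\xi)\|\wedge e_i=0.\]
Then $Y'\in M^*[\Gamma_\alpha]$, and no two of its members are related by $\lhd$.
By (C) for $\bA_\alpha$, $(\delta,b)\notin Y'$. So there are $i<\delta$ and an
$S_i$-generic $g$ such that $b\in B_i(\delta)$ and $y[D_i]$ is large. By (\dag) some
$r\in D_i\cap M^*$ is compatible with $q$. Its witness $(\xi,a)$ can be taken in
$M^*$. Then $(\xi,a)\lhd(\delta,b)$, and a common extension of $r$ and $q$ forces
$(\xi,a)\in\dot Y$. \qed

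\begin{proposition}\label{iteration}
The poset $\bA$ is proper. It forces that the members of $\cS$ are ccc, that the
members of $\cR$ are thick, and that $\cS$ satisfies $(*)$.
\end{proposition}

\proof Suppose that in the extension $\la a_\xi:\xi<\oo_1\ra$ violates the
thickness of a member of $\cR$. By (B), $S_i$ forces that one of the sets
$\{\xi:a_\xi\in\dot A_i(\xi)\}$ and $\{\xi:a_\xi\in\dot B_i(\xi)\}$ is bounded.
Otherwise two interleaved subsequences would show that the towers are not joined.
As $S_i$ is ccc, there is a fixed bound $\gamma(i)$. Let $Y$ consist of the pairs
$(\xi,a_\xi)$ with $\gamma[\xi]\se\xi$. No two of its members are related by $\lhd$.
But by density there is $M^*$ as in Lemma~\ref{induction}, containing names for
$\gamma$ and $Y$, such that $M^*\cap V_\kappa$ is a node of the generic filter.
Then $(\delta,a_\delta)\in Y$, contradicting (C).

For $(*)$, let $q$ force that $\dot p\se[\oo_1]^m$ is large and $\dot R$ is thick on
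it. Choose $\beta\in\Omega$ with $q\in V_\beta$ such that, for each statement
$x\in\dot p$ or $x\dot Ry$, the members of $\bA_\beta$ deciding it are dense in
$\bA_\beta$. Add the node $V_\beta$ to $q$. Now $(m,\dot p,\dot R)$ is forced to be
the value of an $\bA_\beta$-name $\tau$. Choose $\alpha>\beta$ in $\Omega$ with
$\tau_\alpha=\tau$, and extend $q$ to $q'\in\bA_\alpha$ deciding whether $\tau$ is
harmless.

Suppose it is harmless. Take $M^*$ containing $q'$ and $\alpha$, and let
$M=M^*\cap V_\kappa$. Extend $q'$ in $\bA_\alpha$ so that it has the node
$M\cap V_\alpha$ and forces that some fixed $y\in\dot p$ lies in no null set from
$M[\Gamma_\alpha]$. Add the nodes $V_\alpha$ and $M$, and put $w(\alpha)=\{y\}$. This
is an $M^*$-generic condition. It forces that the generic union of the sets
$w(\alpha)$, which has a name in $M^*$ and contains $y\notin M^*$, is uncountable. By
(a), $\dot R$ is then not thick, a contradiction.

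So $\tau$ is not harmless. Adding $V_\alpha$ to $q'$, we force that some condition in
some $S\in\cS$ forces an obstruction. This remains true in the final extension, where
(B) and Lemma~\ref{obs} give the linked pair. \qed

\section{A logic which is recursively compact but not countably compact}

It remains to find a theory which $(*)$ rules out. Let $K$ be a family of triples
from $\oo$. The vocabulary of the theory $\Sigma_K$ describes partial orders $T^u$
with height functions for $u<\oo$, a countable set $D$, an uncountable set $U$,
disjoint sets $a_x,b_x\se D$ for $x\in U$, and a pairing function. The theory says:
\begin{enumerate}
\item[(i)] Each $T^u$ is a tree.
\item[(ii)] There are no uncountable $A,B\se U$ such that $a_x\cap b_y=\emptyset$
for all $x\in A$ and $y\in B$.
\item[(iii)] For each $e\in[\oo]^2\cup K$ the following relation on
$\prod_{u\in e}T^u\times U$ is thick: $(\vec t,x)$ and $(\vec t',y)$ are related if
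$t_u$ and $t'_u$ are comparable for all $u\in e$, and
$a_x\cap b_y=a_y\cap b_x=\emptyset$.
\end{enumerate}
These are $L(Q^2)$-sentences. For (ii), list $A$ and $B$ together as a set of pairs
which differ in both coordinates. The relation in (iii) is reflexive and symmetric,
so it is thick exactly when there is no uncountable set of pairwise unrelated
elements.

\begin{proposition}\label{support}
Suppose a test system satisfies $(*)$ and $\Sigma_K$ has a model. Then there is a
one-to-one map $v:\oo\to J$ which takes the triples of $K$ to triples of $H$.
\end{proposition}

\proof We proceed in three steps.

{\em Step 1. Let $e\in[\oo]^2\cup K$, and fix a cone in each $T^u$, $u\in e$. Then
there are $e^*\in H$ and a generic $\vec g$ for $\prod_{v\in e^*}T_v$ such that
$V[\vec g]$ contains mutually generic branches $\beta_u$, $u\in e$, through these
cones.}

Choose $(\vec t_\xi,x_\xi)$, $\xi<\oo_1$, with the nodes in the given cones, their
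heights increasing, and the $x_\xi$ distinct. Pull the relation in (iii) back to
$\oo_1$, and apply $(*)$ with $m=1$. In an extension by some test we get a linked pair
$(A,B)$ of large subsets of $[\oo_1]^k$, for coordinates $i,j$. Call $Z\se\oo_1$
{\em $A$-positive} if $\{y\in A:y_i\in Z\}$ is large, and {\em $B$-positive} if
$\{y\in B:y_j\in Z\}$ is large. The sets which are not positive form two proper
$\sigma$-ideals containing the countable sets. Any $A$-positive set and any
$B$-positive set contain a related pair of indices.

Let $a^*$ be the set of $d\in D$ such that $\{\xi:d\in a_{x_\xi}\}$ is $A$-positive.
Let $b^*$ be the set of $d$ such that $\{\xi:d\in b_{x_\xi}\}$ is $B$-positive. Then
$a^*\cap b^*=\emptyset$. As $D$ is countable, the sets $\{x:a_x\se a^*\}$ and
$\{x:b_x\se b^*\}$ are uncountable. By (ii), $a^*$ and $b^*$ are not both in $V$. By
(T1) the test is therefore of type (II), say for $e^*\in H$.

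For $t\in T^u$ let $Z_t=\{\xi:t\le t_{\xi,u}\}$. On each level some $Z_t$ is
$A$-positive and some $Z_{t'}$ is $B$-positive, and any two such nodes $t,t'$ are
equal. These nodes form a branch $\beta_u$. By (T2) it lies in $V[\vec g]$, because
$O_{e^*}\times O_{e^*}\cong O_{e^*}$ is ccc there. By (iii), $\prod_{u\in e}T^u$ is ccc,
so the $\beta_u$ are mutually generic by (T1).

{\em Step 2. The only branches through the trees $T_v$, $v\in J$, in $V[\vec g]$ are
the $g_v$, $v\in e^*$. Each $V[\beta_u]$ contains one of them.}

By (T1) and the tests of type (I), any six or fewer distinct branches through these
trees, in any outer model, are mutually generic over $V$. This gives the first claim.
For the second, $V[\vec g]$ is a generic extension of $V[\beta_u]$ by a quotient
forcing. Let $\vec g'$ be generic for that quotient over $V[\vec g]$. Then
$V[\vec g]\cap V[\vec g']=V[\beta_u]$. If no $g_v$ were in $V[\beta_u]$, the branches
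$g_v,g'_v$ would all be distinct, hence mutually generic over $V$. This would give
$\beta_u\in V$, which is false.

{\em Step 3.} By Steps 1 and 2, for each $u$ there are $t^u\in T^u$ and $v(u)\in J$
such that $t^u$ forces that $T_{v(u)}$ has a branch. Given $e$, apply Step 1 to the
cones above the $t^u$. By Step 2, $v(u)\in e^*$ and $g_{v(u)}\in V[\beta_u]$ for
$u\in e$. As the $\beta_u$ are mutually generic, the $v(u)$, $u\in e$, are distinct.
So $v$ is one-to-one, and if $e$ is a triple then $v[e]=e^*$. \qed

Call $K$ {\em regular} if it is connected and every $u<\oo$ lies in exactly two
triples. There are $2^{\aleph_0}$ isomorphism types of regular $K$. To see this, take
a two-way infinite ladder and replace each vertex in an arbitrary set by a triangle.
The resulting cubic graph determines the set up to the countably many automorphisms
of the ladder. Use its edges as points, and the three edges at each vertex as a
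triple.

\begin{corollary}\label{nomodel}
If some test system satisfies $(*)$, then there is a regular $K$ such that $\Sigma_K$
has no model.
\end{corollary}

\proof Each point of $J$ lies in at most two triples of $H$. So for regular $K$, a
map as in Proposition~\ref{support} is an isomorphism onto a connected component of
the triples of $H$. There are only countably many components. \qed

Fix a recursive vocabulary with infinitely many symbols of each arity.

\begin{theorem}\label{main2}
If there is an inaccessible cardinal, then there is a forcing extension in which the
following hold for $L(\qmm_1)$:
\begin{enumerate}
\item The set of valid sentences is recursively enumerable.
\item Every finitely satisfiable arithmetical theory has a model.
\item Some finitely satisfiable countable theory has no model.
\end{enumerate}
\end{theorem}

\proof By a preliminary forcing we may assume $\diamondsuit$. Then there is a Suslin
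tree in which all finite products of pairwise incomparable cones are ccc (Jensen; see
\cite[Section 2.1]{AS}). Let $T_v$, $v\in J_0$, be infinitely many pairwise
incomparable cones. Let $H_0$ consist of all pairs from $J_0$, and of disjoint copies
of all finite triple systems in which each point lies in at most two triples.

For the posets $O_e$ we use Todorcevic's gap added by a Cohen real \cite{TF}. Take a
Hausdorff gap $\la a^0_\xi,b^0_\xi:\xi<\oo_1\ra$ with $a^0_\xi\cap b^0_\xi=\emptyset$.
All the sets $a^0_\xi\cap b^0_\eta$ are finite. In any extension preserving $\oo_1$,
the set $\bigcup_{\xi\in A}a^0_\xi\cap\bigcup_{\eta\in B}b^0_\eta$ is infinite for
all uncountable $A$ and $B$. Add a Cohen real $\rho\se\oo$, and put
$a_\xi=a^0_\xi\cap\rho$ and $b_\xi=b^0_\xi\cap\rho$. Let $O^0$ be the poset of finite
$F\se\oo_1$ such that $a_\xi\cap b_\eta=\emptyset$ for all $\xi,\eta\in F$. Let every
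$O_e$, $e\in H_0$, be the finite support product $O$ of $\oo$ copies of $O^0$.

The poset $O$ is ccc in $V'[\rho]$ whenever $V'\supseteq V$ has the same $\oo_1$ and
$\rho$ is Cohen over $V'$. Indeed, any uncountable subset of $O$ has an uncountable
subset in $V'$, forced into it by one Cohen condition, of length $l$ say. Two of its
members have, in each coordinate, the same traces of $\bigcup a^0_\xi$ and of
$\bigcup b^0_\xi$ on $l$. Extending the Cohen condition by enough zeros makes them
compatible. Taking for $V'$ the extensions by the products of trees, we see that we
have a test system in $V[\rho]$.

For a theory $\Sigma$ let $\Theta_\Sigma$ be the first order theory which consists of
$\Theta$ and the sentences ``${\mathfrak A}\models\phi$'' for $\phi\in\Sigma$, where
$\mathfrak A$ is a new constant for a structure. List the arithmetical $\Sigma$ for which
$\Theta_\Sigma$ is consistent as $\Sigma_n$, $n\ge1$, repeating if necessary. Choose
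countable models $\mn_n\models\Theta_{\Sigma_n}$ in $V$. (If there are no such $\Sigma$,
omit this step.) Let $\bK$ be the finite support product of the posets $\bK_{\mn_n}$,
and let $V_1$ be the extension of $V[\rho]$ by $\bK$. Each factor is generic over the
extension by the others, so Proposition~\ref{generic} holds in $V_1$ for every
$\mn_n^*$.

The disjoint union of our first test system and those of the models $\mn_n^*$ is a test
system in $V_1$. Since property K forcing preserves ccc, we only need to check the tests
of type (I) which use trees from several systems. Group their factors by system, and add
the groups in order. If the product $S$ of the earlier groups is ccc before forcing with
$\bK_{\mn_n}$, then Proposition~\ref{generic}, applied in the extension by $S$, shows that
the next group is ccc there. So the product remains ccc. Let $\cS$ be the set of tests of
the union.

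As $\rho$ is Cohen over the extension by $\bK$, the sets $a_\xi,b_\xi$ satisfy (ii) in
$V_1$. Define $R_*$ on $\oo_1\times\oo_1$ by
\[(\xi,\eta)R_*(\xi',\eta')\iff\xi=\xi'\ \vee\ \eta=\eta'\ \vee\
a_\xi\cap b_{\eta'}\ne\emptyset.\]
Its thickness implies (ii), and it has a certificate with the trivial test and constant
towers. Use each row and each column paired with itself, and for $d<\oo$ the pair
$\{(\xi,\eta):d\in a_\xi\}$, $\{(\xi,\eta):d\in b_\eta\}$. Indeed, by (ii), an uncountable
sequence of points either meets one row or column uncountably often, or meets both members
of one of the latter pairs uncountably often.

Let $\cR$ consist of $R_*$ and the relations which are thick in some $\mn_n^*$. Let $W$ be
the extension of $V_1$ given by Proposition~\ref{iteration}. In $W$ our test system
satisfies $(*)$, so $H(\beth_\oo^+)\models\Theta$.

We claim that in $W$, for arithmetical $\Sigma$, the following are equivalent: $\Sigma$ has
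a model; $\Sigma$ is finitely satisfiable; $\Theta_\Sigma$ is consistent. If $\Sigma$ is
finitely satisfiable, then each finite part of $\Theta_\Sigma$ holds in an expansion of
$H(\beth_\oo^+)$. If $\Theta_\Sigma$ is consistent, then $\Sigma=\Sigma_n$ for some $n$. We
show by induction on formulas that $\mn_n^*$ computes truth in its structure $\mathfrak A$
correctly. If $\mn_n^*$ has an uncountable homogeneous set for a formula, that set is really
uncountable. If it has none, then the relation ``$x=y$, or $\{x,y\}$ is not homogeneous'' is
thick in $\mn_n^*$. So this relation belongs to $\cR$ and is thick in $W$, and $W$ has no
uncountable homogeneous set either. Thus ${\mathfrak A}\models\Sigma$. The claim gives (2).
It also gives (1), since $\phi$ is valid if and only if $\Theta_{\{\neg\phi\}}$ is
inconsistent.

Finally, take $K$ as in Corollary~\ref{nomodel}. A finite part of $\Sigma_K$ mentions a
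finite part of $K$, which has a copy in $H_0$. Interpret the $T^u$ by the corresponding trees
$T_v$, and use $D=\oo$, $U=\oo_1$ and the sets $a_\xi,b_\xi$. Then (ii) holds because $R_*$ is
thick, and (iii) holds because the tests of type (II) are ccc. So $\Sigma_K$ is finitely
satisfiable, which proves (3). \qed

A finitely satisfiable theory is consistent. So the extension in Theorem~\ref{main2} also
refutes recursive character in the mixed form of the preprint of \cite{SV}, where the
hypothesis concerns finitely satisfiable theories and the conclusion concerns consistent ones.
By Theorem~\ref{main1}, $\sigma_2$ has no model there. The logic nevertheless has a complete
recursive axiomatization in that extension, and with it forms a recursively compact frame
which is not countably compact. Thus finite character is a property of the axioms of Magidor
and Malitz, and is not shared by every complete axiomatization of their logic. We leave two
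points unsettled.

\bigskip
\noindent{\bf Open Questions:} Is the inaccessible cardinal needed for Theorem~\ref{main2}?
If each $\sigma_n$ has a model, must $\{\sigma_n:2\le n<\oo\}$ have one, that is, does
$L(Q^{<\oo})$ have finite character?

\end{document}
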